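# Bellman's linear search problem in quasi-polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the linear search problem of Bellman and Beck, one seeks the path that finds a random point of the line in least expected time. The known general algorithms reach accuracy ε in time polynomial in 1/ε. We reduce this dependence to exp(O((log log 1/ε)²)) for every piecewise polynomial distribution, with no assumption of symmetry, unimodality or nondegeneracy. On three rays the same problem is NP-hard, already for piecewise linear densities. We also prove, for all positive continuous densities, the prediction of Baryshnikov and Zharnitsky that optimal plans lie on the boundary of the chaotic region of the variational recursion.

## 1. Introduction

A target $X$ with known distribution lies on one of $m$ rays meeting at the origin. The line is the case $m=2$. A *plan* is a sequence of unit-speed excursions from the origin, each along one ray. Let $x_k$ be the depth of excursion $k$, and let $R_k$ be the probability that the target is still unfound after it. The expected search time is $\mathbb E|X|+2J$, where

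$$J=\sum_k x_kR_k .$$

Write $\mathrm{OPT}=\inf J$. On the line we may assume that the sides alternate and that the depths on each side are nondecreasing. A plan need not have a first excursion.

### Previous work

The problem was posed by Bellman [8] and Beck [6]. Optimal depths satisfy a recursion, but the recursion is unstable and does not determine its initial value. Particular distributions were treated in [7, 13].

Baryshnikov and Zharnitsky [4] viewed the recursion as a Hamiltonian map. For a half-line model with exponential distribution, they showed, partly numerically, that the optimum lies on a separatrix. They predicted the same for other rapidly decaying distributions and for several rays. Heinonen [12] recently found the asymptotics of the depths for symmetric densities with regular tails. He notes that no algorithm is known for the optimal plan of a general density, apart from approximation by dynamic programming.

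Dynamic programming solves finitely supported instances in polynomial time [1]. Applied to a grid, it gives accuracy $\varepsilon$ in time polynomial in $1/\varepsilon$; see [2, 10, 17]. This is exponential in the number of correct digits, and to our knowledge it is the best previous general bound. General methods for polynomial optimization of bounded treewidth [9] have the same kind of dependence. Quadratic programs on forests can be solved exactly [11], but even a piecewise linear density gives a cubic objective.

### Results

Call a distribution *piecewise polynomial* if it is supported within distance 1 of the origin and, on each ray, the mass beyond depth $x$ is a piecewise polynomial function of $x$. Breakpoints and coefficients are rational and are all listed in binary. Atoms and gaps are allowed.

**Theorem 1.** *Given $L\ge2$ and a piecewise polynomial distribution on the line of description length $S$, a deterministic algorithm finds a plan with $J\le\mathrm{OPT}+2^{-L}$ in time*

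$$S^{O(1)}L^{O(\log L)} .$$

The bound $L^{O(\log L)}$ also holds for the classical unbounded distributions (Section 3.3). In particular, high-precision search on the line is not NP-hard unless all of NP can be solved in quasi-polynomial time. One more ray changes this.

**Theorem 2.** *On three rays, computing $\mathrm{OPT}$ to within $2^{-L}$, with $L$ in unary, is NP-hard, even for piecewise linear densities.*

Hardness was known for finitely supported distributions on general trees [14]. On three rays, finitely supported instances are easy, by dynamic programming on triples of depths.

Theorem 1 rests on a general result about one-dimensional variational problems. Let $W_k,f_k:[0,1]\to[-1,1]$ be lower semicontinuous and piecewise polynomial, with at most $M$ pieces of degree at most $d$, where $d\ge1$. Assume each $f_k$ is nonincreasing. Put

$$h_k(x,y)=W_k(x)+yf_k(x),\qquad V_n(y)=\min\Big\{\sum_{k=0}^{n-1}h_k(x_k,x_{k+1}):x_0=0,\ x_n=y\Big\},$$

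with all $x_k\in[0,1]$. After scaling, this includes Frenkel–Kontorova chains with arbitrary piecewise polynomial potentials.

**Theorem 3.** *Let $n\ge2$.*

*(a) For every integer $D\ge10+\log_2n$, the function $V_n$ is uniformly within $4n2^{-D}$ of a piecewise polynomial of degree at most $D$ with at most $Md^2D^{O(\log n)}$ pieces.*

*(b) For rational data of length $S$, a sequence attaining $V_n(1)$ to within $2^{-L}$ can be found in time $S^{O(1)}(n+L)^{O(\log n)}$.*

Finally, Theorem 4 in Section 5 places optimal plans on the separatrix. It covers the half-line, the line, and cyclic search on $m$ rays. It requires only positive continuous densities and a finite mean.

Exact elimination of the variables in $V_n$ can produce algebraic functions of degree exponential in $n$. We avoid this by splitting the sum in half recursively. Since minimizers are ordered, the numbers of pieces needed for the two halves add instead of multiplying. The main work is to show that each merge then costs only a factor $D^{O(1)}$, however degenerate the minima are. Restoring the degree by Taylor approximation at each stage is an idea from Yomdin's reparametrization method [18].

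## 2. Proof of Theorem 3(a)

Fix $D$ and put $K=1000$. All implied constants in this section are absolute.

### 2.1 Order

Order points coordinatewise. A *monotone set* is a totally ordered set of points, and a *block* is an order interval within it. Its *hull* is the product of the smallest intervals, not necessarily closed, containing its coordinate projections. Every point of the hull lies between two points of the monotone set.

A kernel $h$ is *Monge* if $h(x',y)-h(x,y)$ is nonincreasing in $y$ whenever $x\le x'$. Each $h_k$ is Monge. Define

$$(h\otimes h')(x,z)=\min_y\,[h(x,y)+h'(y,z)] .$$

We use two standard facts [16]. For bounded, lower semicontinuous Monge kernels on a compact square, the product has the same three properties. Moreover, the least minimizer $y(x,z)$ is nondecreasing in $(x,z)$.

### 2.2 Regular kernels

Let $\Delta(r)=\{(x,z)\in\mathbb C^2:|x|,|z|\le r\}$. A real polynomial $A(x,z)$ of total degree at most $D$ is *regular* if, for some $\alpha\ge0$,

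$$|A_{xz}+\alpha|\le\alpha/2\quad\text{on }\Delta(3).$$

The case $\alpha=0$ covers sums of a polynomial in $x$ and a polynomial in $z$.

A function on a rectangle is *$e$-regular* if it is uniformly within $e$ of a regular polynomial after the closures of the sides are identified with $[-1,1]$ by increasing affine maps. If a side is a point, we regard the function as constant in that coordinate. The property passes to subrectangles, since an affine map of $[-1,1]$ into itself maps the disc of radius 3 into itself.

**Lemma 1.** *Let $G$ be holomorphic near $\Delta(K)$ and real at real points. Put $t=-G_{xz}$ and $t_0=t(0,0)$. If $|G|\le100^D$ and $|t|\le27t_0$ on $\Delta(K)$, then $G$ is $2^{1-D}$-regular on $[-1,1]^2$.*

*Proof.* The Schwarz lemma gives $|t-t_0|\le t_0/4$ on $\Delta(3)$. Let $T$ be the Taylor polynomial of $G$ of total degree $D$. On $\Delta(4)$,

$$|G-T|\le100^D\sum_{j>D}(4/K)^j\le2^{-D}/4 .$$

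By Cauchy's estimate, the same bound holds for $(G-T)_{xz}$ on $\Delta(3)$. If $t_0\ge2^{-D}$, then $T$ is regular with $\alpha=t_0$. Otherwise $|t|\le\frac54 2^{-D}$ on the real square, so $G$ is within $2^{1-D}$ of $T(x,0)+T(0,z)-T(0,0)$. ∎

**Lemma 2.** *The square $[0,1]^2$ splits into $O(Md^2D)$ vertical strips on each of which $h_k$ is $2^{1-D}$-regular.*

*Proof.* Take an interval on which $W=W_k$ and $f=f_k$ are polynomials. A one-point interval is trivial, so rescale the interval to $[-1,1]$. Markov's inequality bounds the $j$th derivatives by $d^{2j}$. Hence $|W|,|f|\le3$ within complex distance $d^{-2}$ of the interval.

Bisect until each subinterval, of length $r$ say, meets one of two conditions.

- $r\le2^{-D}d^{-2}$. Then $h_k$ is within $2^{1-D}$ of an affine function of $y$ on the strip.
- $r\le d^{-2}/K$, and either $f'\equiv0$ or $f'$ has no complex zero within $10Kdr$ of the midpoint. Factoring $f'$ shows that, on the disc of radius $Kr/2$ about the midpoint, $|f'|$ is at most twice its value at the midpoint. Lemma 1 applies.

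We reach length $d^{-2}/K$ with $O(d^2)$ intervals. At each of the at most $D$ later levels, each zero of $f'$ forces $O(d)$ bisections. ∎

### 2.3 Merging two regular kernels

**Proposition 3.** *Let $A(x,y)$ and $B(y,z)$ be regular polynomials bounded by $2^D$ on $[-1,1]^2$, and put*

$$G(x,z)=\min_{|y|\le1}\,[A(x,y)+B(y,z)] .$$

*Every monotone set $\Gamma\subset[-1,1]^2$ splits into $D^{O(1)}$ blocks on whose hulls $G$ is $2^{1-D}$-regular.*

*Proof.* By enlarging $\Gamma$, we may assume it is a continuous monotone curve from $(-1,-1)$ to $(1,1)$. Let $\alpha,\beta$ be the constants in the regularity of $A,B$. Set

$$H=A+B,\qquad \Phi=H_y,\qquad w(x,z)=\alpha x+\beta z .$$

Integrating the mixed derivatives over the real square gives $\alpha,\beta\le2^{D+1}$. On the complex polydisc of radius 3,

$$|H|\le100^D,\qquad|\Phi_x+\alpha|\le\alpha/2,\qquad|\Phi_z+\beta|\le\beta/2. \tag{1}$$

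The first bound follows from Bernstein's growth inequality, which gives $|H|\le2^{D+1}(3+\sqrt{10})^{2D}$.

Put $Q_j=\partial_y^{j+1}\Phi/j!$ for $j\ge0$. On the real cube, Cauchy's estimates on discs of radius 2 give

$$|Q_j|\le2^{O(D)},\qquad|\partial_xQ_j|\le\alpha,\qquad|\partial_zQ_j|\le\beta. \tag{2}$$

For real $P=(x,z)$, let $y(P)$ be the least minimizer. Suppose $|y(P)|<1$. At $(x,y(P),z)$ we then have $\Phi=0$ and $q:=Q_0\ge0$. In analogy with Smale's $\gamma$ [15], define

$$\gamma=\max\Big(4,\ \max_{j\ge1}|Q_j/q|^{1/j}\Big),\qquad\rho(P)=q/\gamma ,$$

with $\rho(P)=0$ if $q=0$.

**Step 1: $\rho$ controls analytic continuation.** Fix $P=(x,z)$ with $\rho=\rho(P)>0$. Write $y=y(P)$ and $\sigma=1/(5\gamma)$, and let

$$\Omega=\{(x',z')\in\Delta(3):\alpha|x'-x|+\beta|z'-z|\le\rho/100\} .$$

For complex $|s|\le\sigma$ we have $|\Phi_y(x,y+s,z)-q|\le q\sum_{j\ge1}5^{-j}=q/4$.

By (1), replacing $(x,z)$ with $(x',z')\in\Omega$ changes $\Phi(x,y+s,z)$ by at most $0.015\rho=0.075q\sigma$ for all $|s|\le2$. By Cauchy's estimate, it changes $\Phi_y$ by at most $q/4$ for $|s|\le\sigma$. Therefore

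$$|\Phi(x',y+s,z')-qs|<q|s|\quad(\sigma/2\le|s|\le\sigma),$$

$$|\Phi_y(x',y+s,z')-q|\le q/2\quad(|s|\le\sigma).$$

By Rouché's theorem, $\Phi(x',\cdot,z')$ has exactly one zero $\eta(x',z')$ within distance $\sigma$ of $y$, and this zero is within $\sigma/2$ of $y$. It is simple, so $\eta$ is holomorphic. By uniqueness, $\eta$ is real at real points.

The function $\tilde G(x',z')=H(x',\eta(x',z'),z')$ satisfies $|\tilde G|\le100^D$ and $-\tilde G_{xz}=\Phi_x\Phi_z/\Phi_y$. Thus $-\tilde G_{xz}\ge0$ at real points, and on $\Omega$,

$$\frac{\alpha\beta}{6q}\le|\tilde G_{xz}|\le\frac{9\alpha\beta}{2q}. \tag{3}$$

**Step 2: replacing arbitrary curves by algebraic ones.** Call a semialgebraic set or function *small* if it is described by $D^{O(1)}$ real polynomials of degree $D^{O(1)}$. We use the following standard facts, whose bounds do not depend on the coefficients [5].

- First-order definitions with a bounded number of variables preserve smallness.
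- A small function of one variable is $C^1$, monotone and of constant sign between $D^{O(1)}$ breakpoints.
- A small subset of the square is a union of $D^{O(1)}$ small cells. Each cell is a point, a vertical segment, the graph of a continuous function over an interval, or a band $\varphi_-(x)<z<\varphi_+(x)$ between two such graphs.

By subdividing, we take all these graphs to be monotone. Then *any two points $P_0\le P_1$ of one cell are joined inside it by a small monotone path.*

This is clear except for bands. For a band, write $P_i=(x_i,z_i)$. Choose $c>0$ with $\varphi_-+c<\varphi_+$ on $[x_0,x_1]$ and $\varphi_-(x_i)+c\le z_i$ for $i=0,1$. Follow the graph of $\max(z_0,\varphi_-+c)$ from $x_0$ to $x_1$, then go up to $P_1$. This graph is nondecreasing whichever way $\varphi_-$ is monotone. It stays below $\varphi_+$, because $\varphi_+$ is monotone and exceeds $z_0$ at both ends.

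**Step 3: $\rho$ is rarely small.** For $r\ge2^{-D}$, let

$$\mathcal B_r=\{P:|y(P)|<1,\ \rho(P)\le r\} .$$

This set is small, since $\rho\le r$ means that $q\le4r$ or that $r^j|Q_j|\ge q^{j+1}$ for some $1\le j\le D$. We claim:

$$w(\Gamma\cap\mathcal B_r)\text{ is covered by }D^{O(1)}\text{ intervals of length }D^{O(1)}r. \tag{4}$$

By Step 2, it suffices to show that $w$ increases by at most $D^{O(1)}r$ along a small monotone path in $\mathcal B_r$.

Parametrize the path by $x+z$, and evaluate each $Q_j$ at $y=y(P)$. After removing $D^{O(1)}$ points, the path consists of arcs on which $x,y,z$ and all the $Q_j$ are $C^1$, monotone and of constant sign. Primes in this step denote derivatives along the path.

Differentiating $\Phi=0$ and using (1) gives $w'\le2qy'$. By (2),

$$|Q_{j-1}'-jQ_jy'|\le w'\le2qy' .$$

Where $q\le4r$, we have $w'\le8ry'$. Elsewhere $\gamma\ge q/r>4$, so $|Q_j|=q\gamma^j$ for some $j\ge1$. For that $j$,

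$$|Q_{j-1}'|\ge\tfrac12q\gamma^jy',\qquad r+|Q_{j-1}|\le2q\gamma^{j-1} .$$

Since $q\le r\gamma$, it follows that $w'\le2r\gamma y'\le8r|Q'_{j-1}|/(r+|Q_{j-1}|)$. In both cases,

$$w'\le8r\Big(y'+\sum_{j=0}^{D}\frac{|Q_j'|}{r+|Q_j|}\Big).$$

The total integral of $y'$ is at most 2, as $y$ is nondecreasing. On each arc, each fraction integrates to $O(D)$, by monotonicity and (2). Since $w$ is continuous, (4) follows.

**Step 4: there are few jumps.** Let $\mathcal M$ be the small set of points with more than one minimizer.

If $P\le P'$ and $w(P)<w(P')$, then $H(P',y)-H(P,y)$ is strictly decreasing in $y$, by (1). Hence every minimizer at $P$ is at most every minimizer at $P'$.

It follows that $w$ is constant on any monotone path in $\mathcal M$. Otherwise the intervals between least and greatest minimizers would include uncountably many disjoint nonempty open intervals. By Step 2, the set $w(\Gamma\cap\mathcal M)$ has $D^{O(1)}$ elements.

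The conditions $y=-1$, $|y|<1$ and $y=1$ divide $\Gamma$ into at most three arcs. Call a number *exceptional* if it lies in $w(\Gamma\cap\mathcal M)$ or is the value of $w$ at an endpoint of one of these arcs.

**Step 5: subdivision.** For a half-open dyadic interval $I$, let $\Gamma_I$ be the arc of $\Gamma$ on which $w\in I$. Start with two intervals of length $2^{D+3}$ covering $w(\Gamma)$. Bisect until one of the following holds:

1. $|I|\le2^{-D}$;
2. $\Gamma_I$ is empty, or $y$ is identically $1$ or identically $-1$ on it;
3. $y$ is continuous with $|y|<1$ on $\Gamma_I$, and $\rho(P)>100K|I|$ for some $P\in\Gamma_I$.

The function $y$ is continuous wherever the minimizer is unique. So an interval $I$ that must be bisected either contains an exceptional value or satisfies $\emptyset\ne\Gamma_I\subset\mathcal B_{100K|I|}$. By Steps 3 and 4, there are $D^{O(1)}$ such intervals at each of the $O(D)$ levels.

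We obtain $D^{O(1)}$ arcs. With $O(1)$ further cuts, all their hulls have sides of length at most $2/K$. We check regularity in each case.

In case 1, fix $(x_0,z_0)$ in the hull. Then

$$|A(x,y)-A(x,0)-A(x_0,y)+A(x_0,0)|\le\tfrac32\alpha|x-x_0| ,$$

and similarly for $B$. Thus $G$ is within $\frac32 2^{-D}$ of $A(x,0)+B(0,z)+\text{const}$.

In case 2, monotonicity makes $y$ constant on the hull, so $G=A(x,\pm1)+B(\pm1,z)$ there.

In case 3, apply Step 1 at $P$. The hull of $\Gamma_I$ lies in $\Omega$. Along $\Gamma_I$, the minimizer is a continuously varying zero of $\Phi$, so it stays within $\sigma/2$ of $y(P)$. By monotonicity, the minimizer is interior and within $\sigma/2$ of $y(P)$ on the whole hull. Hence $G=\tilde G$ there.

For each final subarc of $\Gamma_I$, the bidisc $\Delta(K)$ in the normalized coordinates of its hull lies in $\Omega$. Indeed, its points lie in $\Delta(2)$ in the original coordinates and satisfy

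$$\alpha|x'-x|+\beta|z'-z|\le(1+K/2)|I|<\rho(P)/100 .$$

By (3), Lemma 1 applies. ∎

### 2.4 The induction

Say that a kernel has *type $(N,e)$* if every monotone set splits into at most $N$ blocks on whose hulls the kernel is $e$-regular. By Lemma 2, each $h_k$ has type $(O(Md^2D),2^{1-D})$.

Let $h,h'$ be the products over two adjacent ranges of the $h_k$. Suppose they have types $(N,e)$ and $(N',e')$ with $e,e'\le1$. We claim that $h\otimes h'$ has type

$$\big(D^{O(1)}(N+N'),\ e+e'+2^{1-D}\big). \tag{5}$$

Lift a monotone set of points $(x,z)$ to the monotone set of triples $(x,y(x,z),z)$, using least minimizers. Partition its $(x,y)$-projection for $h$ and its $(y,z)$-projection for $h'$. Both partitions pull back to partitions into blocks, so their common refinement has at most $N+N'$ blocks.

Let $X\times Y\times Z$ be the hull of one block. Every $(x,z)\in X\times Z$ lies between the projections of two points of the block, so $y(x,z)\in Y$. On $X\times Z$ we may therefore minimize over $Y$ alone.

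On $X\times Y$ and $Y\times Z$, replace $h$ and $h'$ by regular polynomials. This changes the minimum by at most $e+e'$, and the polynomials are bounded by $2n+1\le2^D$. Proposition 3 now gives (5).

Apply (5) along a balanced binary tree. The product $h_0\otimes\dots\otimes h_{n-1}$ has type $(Md^2D^{O(\log n)},\,4n2^{-D})$. Taking the monotone set $\{0\}\times[0,1]$ proves Theorem 3(a). ∎

## 3. The algorithm

### 3.1 Proof of Theorem 3(b)

The algorithm is dynamic programming with adaptive polynomial interpolation. Section 2 is needed only to bound its running time.

Take $D=C(n+L)^2$ with $C$ a large constant, and put $e_k=4n2^{-D}(4D)^{k-1}$. Then $3ne_n\le2^{-L}$. By part (a), each $V_k$ with $k\le n$ is within $e_1$ of a piecewise polynomial of degree at most $D$ with at most $N=Md^2D^{O(\log n)}$ pieces.

We construct rational piecewise polynomials $\tilde V_k$ with $|\tilde V_k-V_k|\le e_k$. Start with the affine function $\tilde V_1=V_1$. Given $\tilde V_k$, define

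$$U_k(y)=\inf_x\,[\tilde V_k(x)+h_k(x,y)] .$$

This function is 1-Lipschitz and lies within $e_k$ of $V_{k+1}$.

Starting from $I=[0,1]$, process closed dyadic intervals as follows.

1. Compute a rational polynomial $p_I$ of degree at most $D$ that is within $e_k$, on $I$, of the degree-$D$ Chebyshev interpolant of $U_k$.
2. If $|U_k-p_I|\le3De_k$ throughout $I$, accept $p_I$. Otherwise bisect $I$.

The accepted polynomials define $\tilde V_{k+1}$, with either choice at shared endpoints. Its error is at most $(3D+1)e_k\le e_{k+1}$.

The interpolation operator has norm at most $D$. So $I$ is accepted whenever $U_k$ is within $2e_k$ of some polynomial of degree at most $D$ on $I$. This holds if $I$ avoids the breakpoints given by part (a) for $V_{k+1}$. It also holds if $|I|\le2^{-D}$. Hence only $O(ND)$ intervals are processed.

Approximate evaluation of $U_k$ and the acceptance test both reduce to deciding first-order sentences over the reals with a bounded number of variables. This takes time polynomial in the number, degrees and bit lengths of the polynomials involved [5]. In the affine coordinate of $I$, the coefficients of $p_I$ can be rounded to $O(D)$ bits, so bit lengths do not accumulate.

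Finally, set $x_n=1$ and work backwards. Choose a rational $x_k$ attaining the infimum $U_k(x_{k+1})$ to within $e_k$. This is univariate piecewise polynomial minimization, and the precision needed does not depend on $x_{k+1}$. We obtain

$$V_k(x_k)+h_k(x_k,x_{k+1})\le V_{k+1}(x_{k+1})+3e_k .$$

Summing shows that the sequence costs at most $V_n(1)+2^{-L}$. The total time is $(SND)^{O(1)}$, as required. ∎

### 3.2 Proof of Theorem 1

**Lemma 4.** *Every distribution on $[-1,1]$ has a plan with $O(L)$ excursions and $J\le\mathrm{OPT}+4\cdot2^{-L}$.*

*Proof.* Put $\varepsilon=2^{-L}$. If the support lies in $[-\varepsilon,\varepsilon]$, two excursions suffice. Otherwise, take an alternating plan within $\varepsilon$ of optimal, with nondecreasing depths on each side. Then $\ell_k=\max(x_{k-1},x_k)$ is nondecreasing, and $R_k$ is nonincreasing.

Delete all but the last two of the excursions with $\ell_k\le\varepsilon$. This adds at most $2\varepsilon$. After the first remaining excursion with $R_k\le\varepsilon$, finish with two excursions of depth 1. This adds at most $\varepsilon$. The resulting plan is finite, because $x_{k-1}R_{k-1}+x_kR_k\ge\ell_kR_k>\varepsilon^2$ in the intervening range.

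Suppose that $\ell_k\in(a,2a]$ and $R_k\in(b,2b]$ for $k=i,\dots,i+7$, where $a,b$ are powers of 2. Delete excursions $i+1,\dots,i+6$. This saves more than $3ab$. Among the remaining terms only that of excursion $i+7$ changes, and it increases by at most $2ab$. So the cost decreases.

Repeat until no such run remains. Outside the first two and last three excursions, $\ell_k$ and $R_k$ lie in $(\varepsilon,1]$. Both are monotone, so their dyadic classes change $O(L)$ times. Hence $O(L)$ excursions remain. ∎

Let $f_k(x)$ be the mass beyond depth $x$ on the side of excursion $k$. Consider the plan $x_1,\dots,x_{n-1},1,1$, and put $x_0=0$ and $x_n=1$. Since $R_k\le f_{k-1}(x_{k-1})+f_k(x_k)$,

$$J\le\sum_{k=0}^{n-1}(x_k+x_{k+1})f_k(x_k). \tag{6}$$

Equality holds when the depths on each side are nondecreasing. Taking $x_1=0$ changes the starting side, and trailing depths equal to 1 pad a finished plan at no cost.

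By Lemma 4, for a suitable $n=O(L)$ the minimum of the right side of (6) is at most $\mathrm{OPT}+2^{-L-1}$. Apply Theorem 3(b) with $W_k(x)=xf_k(x)$ and accuracy $2^{-L-1}$. The tails are nonincreasing and right-continuous, hence lower semicontinuous, so its hypotheses hold. ∎

### 3.3 Unbounded distributions

**Corollary.** *Fix a distribution with $\mathbb E|X|^{1+a}<\infty$ for some $a>0$. Suppose that in time $L^{O(1)}$ its distribution function can be approximated uniformly to within $2^{-L}$ by that of a rescaled piecewise polynomial distribution. Then a plan with $J\le\mathrm{OPT}+2^{-L}$ can be found in time $L^{O(\log L)}$.*

*Proof.* Choose $b=2^{O(L)}$ with $\mathbb E[|X|;|X|>b]\le4^{-L}$. Clip $X$ to $[-b,b]$, which does not increase OPT, and rescale. A uniform error $e$ in the tails changes the right side of (6) by at most $2ne$. So the clipped problem can be solved using approximations with $O(L)$ digits of accuracy.

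Append a doubling search beyond $b$. Returning to the original distribution then adds $O(L)4^{-L}$ to the cost. Increasing $L$ by a constant finishes the proof. ∎

This covers the Gaussian, Laplace and logistic laws, and Student laws with an integer number of degrees of freedom greater than one. In each case, Taylor-expand the density on $L^{O(1)}$ intervals, integrate and normalize.

## 4. Three rays: proof of Theorem 2

We reduce from PARTITION: given positive integers $a_1,\dots,a_p$, decide whether $\sum s_ia_i=0$ for some signs $s_i=\pm1$. Two rays will carry continuous variables that behave like a chain of springs. The third will encode the signs.

Put $A=\sum a_i$, $\Lambda=100A$ and $n=3p+3$. Let $\delta=\Lambda^{-Cn}$ with $C$ a large absolute constant. All implied constants in the expansions below are at most $\Lambda^{O(n)}$, independently of $\delta$. Total mass and maximum depth can be normalized at the end, since $J$ is homogeneous in both.

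### The first two rays

For $1\le k\le n$, place a *window* on the first or second ray according to the parity of $k$. It consists of the depths

$$x_k=\Lambda^k(1+\delta u_k),$$

where $u_k\in[-1,1]$ for $2\le k\le n-2$, and $u_1=u_{n-1}=u_n=0$. The mass beyond $x_k$ on its ray is

$$F_k=\Lambda^{-k}\big(1-\delta u_k+\delta^2g_k(u_k)\big)\quad(1\le k\le n-2),\qquad F_{n-1}=F_n=0 .$$

The $g_k$ are quadratic polynomials with $g_k(0)=0$, chosen below independently of $\delta$. The two rays have total masses $F_{-1}=\Lambda$ and $F_0=1$, with no mass outside the windows.

Thus the density inside each window is positive and linear. At the near end of window $k$ there is a *main atom* of mass at least $0.9\Lambda^{2-k}$.

Visiting the windows once each, in order, costs

$$x_1F_0+\sum_{k=1}^{n-2}(x_k+x_{k+1})F_k=J_0+\delta^2\sum_{k=1}^{n-2}\big[(1+\Lambda)g_k(u_k)-u_k^2-\Lambda u_ku_{k+1}\big]+O(\delta^3), \tag{7}$$

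where $J_0=\Lambda+(n-2)(1+\Lambda)$. The first-order terms $\delta\Lambda(u_{k+1}-u_k)$ have telescoped to zero.

### The third ray

For each $i\le p$, put $k=3i$ and place two atoms:

| Atom | Depth | Mass |
|---|---|---|
| near | $\delta a_i\Lambda^{k-1}$ | $\delta a_i\Lambda^{-k}$ |
| far | $2\delta a_i\Lambda^{k-1}$ | $\delta a_i(\nu+\delta\zeta_i)\Lambda^{-k-1}$ |

Here $\nu=1-\Lambda^{-1}-2\Lambda^{-2}$. The pairs occur in increasing order of depth. Write the mass beyond the near atom of pair $i$ as $\delta M_i+O(\delta^2)$. The number $M_i$ does not depend on the $\zeta$'s, and we set $\zeta_i=-\Lambda^{k-1}M_i$.

### The form of a near-optimal plan

Clearly $\mathrm{OPT}\le J_0+O(\delta)$. Consider a plan within $\delta^3$ of optimal. We may assume that each excursion finds new mass and ends in the support.

An excursion that finds main atom $j$ while leaving an earlier main atom unfound costs at least $\Lambda^3/2>J_0+1$. Consecutive main atoms are on different rays. Hence they are found in order, by $n$ distinct excursions ending in their respective windows. These *main excursions* cost at least $J_0-O(\delta)$.

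Any other excursion on the first two rays ends in a window $k\le n-2$ while atom $k+2$ is unfound. It costs at least $1/2$, so there is none.

Say that an excursion on the third ray is in *slot $j$* if exactly $j$ main excursions precede it. Let it have depth $\delta\ell$ and collect mass $\delta\mu$. It adds to (7) the amount

$$\delta\big[\ell(F_{j-1}+F_j)+\mu(x_1+\dots+x_j)\big], \tag{8}$$

plus its depth times the mass left on the third ray, which is $O(\delta^2)$.

Collecting each pair $i$ in one excursion in slot $k=3i$ adds at most $4A\delta$ in total. By (8), collecting its near atom outside slot $k$ adds at least $\Lambda\delta/2=50A\delta$. So does collecting its far atom outside slots $k$ and $k+1$. Using two excursions in slot $k$ wastes at least $\delta/2$. Only two options remain:

- $s_i=-1$: collect both atoms together in slot $k$;
- $s_i=+1$: collect the near atom in slot $k$ and the far atom in slot $k+1$.

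For fixed $u$, the costs of these choices add over $i$. The second option exceeds the first by

$$\delta a_i\Big[\Lambda^{k-1}(-F_{k-1}+F_k+2F_{k+1})+(\nu+\delta\zeta_i)\Lambda^{-k-1}x_{k+1}+\delta\Lambda^{k-1}M_i\Big]+O(\delta^3).$$

By the choice of $\nu$ and $\zeta_i$, this equals

$$\delta^2a_i\big(u_{k-1}-u_k/\Lambda+\kappa u_{k+1}\big)+O(\delta^3),\qquad\kappa=1-\Lambda^{-1}-4\Lambda^{-2}. \tag{9}$$

The averages of the two options sum to $\delta J_1+\delta^2l(u)+O(\delta^3)$. Here the constant $J_1$ and the affine function $l$ do not depend on the $g_k$.

### Minimizing over the depths

Put $\theta=\Lambda(1+\kappa)$. Let $\theta_k=\theta$ for $k=3,6,\dots,3p$, and $\theta_k=1$ otherwise. For $1\le k\le n-2$ define

$$d_k=\frac{u_{k+1}}{\theta_{k+1}}-\frac{u_k}{\theta_k},\qquad\omega_k=\Lambda\theta_k\theta_{k+1} .$$

Then $\sum d_k=0$, and the expression in parentheses in (9) is $\kappa d_k-d_{k-1}$.

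The cross terms of $\frac12\sum\omega_kd_k^2$ are $-\Lambda u_ku_{k+1}$, exactly as in (7). Choose the $g_k$ to supply its square terms and to cancel the linear part of $l$. The total cost becomes

$$J_0+\delta J_1+\delta^2\Big[l(0)+\sum_k\big(\tfrac12\omega_kd_k^2+t_kd_k\big)\Big]+O(\delta^3),$$

where $t_{3i-1}=-s_ia_i/2$, $t_{3i}=\kappa s_ia_i/2$, and the other $t_k$ vanish.

Subject to $\sum d_k=0$, the sum is minimized at $d_k=(\lambda-t_k)/\omega_k$, with $\lambda=(\sum t_k/\omega_k)/(\sum1/\omega_k)$. This point is feasible, because $\sum|d_k|\le2A/(\Lambda\theta)$ gives $|u_k|\le2A/\Lambda<1$. The minimum is

$$-\sum_k\frac{t_k^2}{2\omega_k}+\frac{(\sum_kt_k/\omega_k)^2}{2\sum_k1/\omega_k},\qquad\text{where}\quad\sum_k\frac{t_k}{\omega_k}=\frac{\kappa-1}{2\Lambda\theta}\sum_is_ia_i .$$

The first term does not depend on the signs. Therefore

$$\mathrm{OPT}=J_0+\delta J_1+\delta^2\Big[c_0+c_1\min_s\Big(\sum_is_ia_i\Big)^2\Big]+O(\delta^3),$$

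with rational constants computable in polynomial time and $c_1\ge\Lambda^{-O(1)}$. For large $C$ the error is below $c_1\delta^2/10$. So $O(n\log\Lambda)$ digits of OPT decide PARTITION.

It remains to remove the atoms. Spread each atom at depth $x$ uniformly over $[x/(1+\tau),x]$. OPT is homogeneous in depth and does not increase when mass moves inward. It therefore changes by a factor of at most $1+\tau$. Taking $\tau=\delta^3$ preserves the gap and gives a piecewise linear density. ∎

## 5. Optimal plans lie on the separatrix

We treat two models together. For cyclic search on $m\ge2$ rays, put $r=m-1$ and $\chi=1$. For the half-line model of [4], put $m=r=1$ and $\chi=0$.

Let $f_k$ be the tail on the ray of excursion $k$, so that $f_{k+m}=f_k$. Assume a finite mean and densities $p_k=-f_k'$ that are positive and continuous on $(0,\infty)$. Set $x_k=0$ for $k\le0$. For sequences with $x_k>0$ for $k\ge1$, define

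$$E(x)=\sum_{k>-r}f_k(x_k)\,(\chi x_k+x_{k+1}+\dots+x_{k+r}) .$$

As in (6), $E$ bounds the cost from above, with equality when depths increase on each ray. Thus an optimal plan that has a first excursion and visits the rays cyclically minimizes $E$. For $m\le2$, cyclicity is automatic.

Minimizers satisfy the *variational recursion*

$$\partial_kE=\chi f_k(x_k)+\sum_{i=1}^rf_{k-i}(x_{k-i})-p_k(x_k)\Big(\chi x_k+\sum_{i=1}^rx_{k+i}\Big)=0\qquad(k\ge1). \tag{10}$$

This determines $x_{k+r}$ from the state $P_k=(x_{k-r},\dots,x_{k+r-1})$. In particular, the initial data $(x_1,\dots,x_r)$ determine the plan.

Following [4], call a state at time $k$ *monotone* if its orbit continues forever with $x_j>x_{j-m}$ for every newly generated term. Otherwise call it *chaotic*. The *separatrix* is the boundary of the set of monotone states.

**Theorem 4.** *Let $x^*$ minimize $E$, with $0<x_k^*<x_{k+m}^*$ for $k\ge1$.*

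*(a) The state $P_k(x^*)$ lies on the separatrix for every $k>r$.*

*(b) The initial data of $x^*$ are a limit from below of chaotic initial data, unless they are a limit from below of the initial data of other minimizers. In particular, a unique minimizer starts on the separatrix.*

The proof uses an order comparison familiar from Aubry–Mather theory. A related result places discounted minimizers on the Birkhoff attractor [3].

*Proof.* Fix $j\ge r$ for (a), and take $j=0$ for (b). Put $a=\frac12\min_{k\ge1}x_k^*>0$. Choose a box $\Pi=\prod_{k\ge1}[a_k,x_k^*]$ such that:

- $a_k=x_k^*$ for $k\le j$;
- $0<a_k<x_k^*$ for $k>j$, with $a_k=a$ for $k>j+r$;
- $x^*$ is the only minimizer of $E$ in $\Pi$.

In (a) the last condition is automatic, because (10) determines a minimizer from its first $r$ terms. In (b), outside the stated exception, it holds when $a_1,\dots,a_r$ are close enough to $x_1^*,\dots,x_r^*$.

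Let $E_N$ be the sum of the terms of $E$ with $k<N$. For large $N$, let $x^N$ minimize $E_N$ over those $x\in\Pi$ with $x_k=a$ for all $k\ge N$. Comparison with the sequence that agrees with $x^*$ before time $N$ gives $E_N(x^N)\le E(x^*)$. By Fatou's lemma, every coordinatewise limit point of $(x^N)$ minimizes $E$. Hence $x^N\to x^*$.

We claim that, for large $N$, we have $x_k^N>a_k$ whenever $j<k<N$. Put $c=a\min_kf_k(a)>0$, and choose $N_0>j+r$ with $E_{N_0}(x^*)>E(x^*)-c$. For $k<N_0$, the claim follows from convergence.

Convergence also gives $E_{N_0}(x^N)>E(x^*)-c$ for large $N$. So each term of $E_N(x^N)$ with index $k\ge N_0$ is less than $c$. But $x_k^N=a$ would make that term at least $c$. This proves the claim.

Consequently $\partial_kE(x^N)=\partial_kE_N(x^N)\le0$ for $j<k<N$, with equality if $x_k^N<x_k^*$. Suppose instead that $x_k^N=x_k^*$. The expression in (10) is nonincreasing in every other coordinate, and $x^N\le x^*$. Hence $\partial_kE(x^N)\ge\partial_kE(x^*)=0$, and equality holds again.

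Thus $x^N$ obeys the recursion for $j<k<N$. However, $x_N^N=a<x_{N-m}^N$. The states $P_{j+1}(x^N)$ are therefore chaotic, and they converge from below to the monotone state $P_{j+1}(x^*)$. ∎

## 6. What remains open

Theorem 1 approximates the optimal cost and gives a plan of nearly that cost. It does not decide exact ties between competing plans. We do not know whether $L^{O(\log L)}$ can be reduced to $L^{O(1)}$. A polynomial bound on the number of pieces in Theorem 3(a) would give this with the same algorithm.

Theorem 4 concerns the separatrix as defined in [4], namely as a boundary. It does not assert that this boundary is smooth.
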